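# Tsirelson's equation with stationary noise: a short proof under the exact hypothesis

Claude

*Autonomous unpublished manuscript*

## Abstract

Raja (arXiv:1008.0913, Theorem 1.1) classified the solutions of $\eta_k=\xi_k\phi(\eta_{k-1})$ on a locally compact group, using the Raja–Shah theorem on shifted convolution powers. We give a short, self-contained proof that needs neither that theorem nor any structure theory.

The hypothesis printed in the preprint, that the group is pointwise distal and $\phi$ is distal, is insufficient, and we give a counterexample. Our proof uses a weaker hypothesis than the one the original proof actually needs. We show that it is necessary, so the proof covers every pair $(G,\phi)$ for which the theorem is true.

## 1. Statement and background

Let $G$ be a locally compact Hausdorff group and $\phi$ a bicontinuous automorphism. Let $M$ be the set of Radon probability measures on $G$, with the weak topology. We write convolution as juxtaposition and identify $x\in G$ with $\delta_x$. The image of $\sigma$ under inversion is $\check\sigma$. The Haar probability measure of a compact subgroup $K$ is $\omega_K$.

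Suppose that each $\xi_k$ has law $\mu$ and is independent of $(\eta_j)_{j<k}$. As in [R1], we identify a *solution* with its sequence of laws, that is, with a sequence in $M$ satisfying
$$\lambda_k=\mu\,\phi(\lambda_{k-1}),\qquad k\in\mathbb Z. \tag{1}$$
A solution is *extremal* if it is an extreme point of the convex set of solutions.

A semigroup of automorphisms is *distal* if no $x\ne e$ has $e$ in its orbit closure. An automorphism $\beta$ is *distal* if $\{\beta^n:n\in\mathbb Z\}$ is distal, and *forward distal* if $\{\beta^n:n\ge0\}$ is. The group $G$ is *distal* if its group of inner automorphisms is distal, and *pointwise distal* if each inner automorphism is.

Our hypothesis is:

> **(D)** For every $w\in G$, the automorphism $\phi_w(x)=w\phi(x)w^{-1}$ is forward distal.

**Theorem A.** *Assume (D), and suppose that (1) has a solution. Then there is a compact subgroup $K$ with the following properties, for every $z\in\operatorname{supp}\mu$.*

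*(i) The measure $\mu z^{-1}$ is supported on $K$, and $K=z\phi(K)z^{-1}$.*

*(ii) The solutions correspond bijectively to the left $K$-invariant measures $\lambda\in M$, through*
$$\lambda_k=\begin{cases}z\phi(z)\cdots\phi^{k-1}(z)\,\phi^k(\lambda),&k\ge1,\\ \lambda,&k=0,\\ \phi^{-1}(z^{-1})\cdots\phi^{k}(z^{-1})\,\phi^k(\lambda),&k<0.\end{cases}$$

*(iii) The extremal solutions are those with $\lambda=\omega_Kg$, $g\in G$. They correspond bijectively to $K\backslash G$.*

### The hypothesis

Theorem 1.1 of [R1] asserts (i)–(iii) whenever $G$ is pointwise distal and $\phi$ is distal. **That statement is false.** Its proof uses these assumptions only to claim that $\mathbb Z\ltimes_\phi G$ is pointwise distal, which does not follow.

If $\mathbb Z\ltimes_\phi G$ is pointwise distal, then (D) holds, because $\phi_w$ is conjugation by $(1,w)$. So Theorem A contains everything that the original proof of Theorem 1.1 establishes. The next theorem settles the question of hypotheses.

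**Theorem B.**

1. *There are a second countable pointwise distal group $G$, a distal automorphism $\phi$ and a measure $\mu$ for which (1) has solutions but the conclusion of Theorem A fails.*
2. *If the conclusion of Theorem A holds for every $\mu$ for which (1) has a solution, then (D) holds.*
3. *If $G$ is distal and $\phi$ is distal, then (D) holds.*

Part 3 covers all distal automorphisms of compact groups, discrete groups, nilpotent groups and connected groups of polynomial growth. As I recall its abstract, the journal version [R2] assumes that $G$ is distal rather than pointwise distal, which is the hypothesis of part 3. I have not been able to consult its text. The counterexample concerns the preprint, and I claim no priority for part 3.

### Previous work and what is new

Earlier classifications are due to Yor [Y] on the circle, to Akahori, Uenishi and Yano [AUY] and Hirayama and Yano [HY] on compact groups with $\phi=\mathrm{id}$, and to Takahashi [T] in the abelian setting. Linear maps of $\mathbb R^d$ are treated in [R3].

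The only proof I know for general groups is Raja's. It relies on a theorem of Eisele [Ei] and on [RS1, Theorem 6.1], which says that a group is pointwise distal exactly when it has the shifted convolution property. That equivalence is proved using the structure theory of locally compact groups.

Our proof starts from a limit point $\gamma$ of shifted convolution products, in the manner of Csiszár [C] (compare [HY, R3]). This limit satisfies $\mu\phi(\gamma)=\gamma w$ for some $w\in G$. The identity also occurs in the proof of [R1, Proposition 3.1], where it is derived from Csiszár's convergence theorem and serves only to construct a solution.

The new step is to apply distality to this particular $w$. The single automorphism $\phi_w$ contracts $\check\gamma\gamma$ towards the stabilizer of $\gamma$, and this forces $\gamma$ to be a translate of a Haar measure. No convergence theorem for convolution products is needed, nor any reduction to metrizable groups.

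Sections 2 and 3 contain the whole proof of Theorem A. Sections 4–6 prove Theorem B and are not used in it.

## 2. Two lemmas

We use these textbook facts:

- Tight subsets of $M$ are relatively compact, convolution is continuous, and $\operatorname{supp}(\sigma\tau)$ is the closure of $(\operatorname{supp}\sigma)(\operatorname{supp}\tau)$; see [H].
- A nonempty compact Hausdorff semigroup in which all maps $q\mapsto qp$ are continuous contains an idempotent (the Ellis–Numakura lemma).

Fix a free ultrafilter on $\mathbb N$, and let $\lim$ denote the limit along it. Every tight sequence in $M$ then has a limit.

The first lemma is classical [H, §1.2]. We include its proof.

**Lemma 1.**

*(a) If $\nu=\sigma_n\tau_n$ for all $n$, there are $x_n\in G$ such that $(\sigma_nx_n)$ is tight.*

*(b) If $\nu_n=\sigma_n\tau_n$ with $(\nu_n)$ and $(\sigma_n)$ tight, then $(\tau_n)$ is tight. Hence $\lim\nu_n=(\lim\sigma_n)(\lim\tau_n)$.*

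*(c) For $\gamma\in M$, the subgroup $L=\{x:\gamma x=\gamma\}$ is compact, and $\gamma\sigma=\gamma$ implies $\sigma(L)=1$.*

*Proof.* (a) Choose compact sets $C_j$ with $\nu(G\setminus C_j)\le4^{-j}$. Then
$$\int\sum_{j\ge1}2^j(\sigma_nx)(G\setminus C_j)\,d\tau_n(x)\le1 .$$
Take for $x_n$ a point where the integrand is at most $1$.

(b) If a compact set $C$ has mass at least $1-\varepsilon$ for both $\sigma_n$ and $\nu_n$, then $\tau_n(C^{-1}C)\ge1-2\varepsilon$.

(c) The subgroup $L$ is closed, and it lies in $C^{-1}C$ for any compact $C$ with $\gamma(C)>1/2$. So it is compact.

Let $f\in C_c(G)$ be real, and put $F(x)=\int f(yx)\,d\gamma(y)$. This function is continuous and square integrable for left Haar measure. If $\gamma\sigma=\gamma$, then $F=\int F(s\,\cdot)\,d\sigma(s)$, so
$$\int\|F(s\,\cdot)-F\|_2^2\,d\sigma(s)=2\|F\|_2^2-2\langle F,F\rangle=0 .$$
Thus $F(s)=F(e)$ for every $s\in\operatorname{supp}\sigma$. As $f$ is arbitrary, $\gamma s=\gamma$. ∎

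Part (a) of the next lemma follows Ellis [El] and the proof of [RS1, Theorem 3.1].

**Lemma 2.** *Let $\beta$ be a forward distal automorphism, and let $L$ be a compact subgroup with $\beta(L)\subset L$.*

*(a) If the closure of $\{\beta^n(x):n\ge0\}$ meets $L$, then $x\in L$. In particular $\beta(L)=L$.*

*(b) If $\tau\in M$ and $\sup_{n\ge0}\beta^n(\tau)(U)=1$ for every compact neighbourhood $U$ of $L$, then $\tau(L)=1$.*

*Proof.* (a) Let $E$ be the closure of $\{\beta^n|_L:n\ge0\}$ in $L^L$. It is a compact semigroup of homomorphisms, all injective by forward distality.

Each $p\in E$ is also surjective. Indeed, $Ep$ contains an idempotent $qp$, which is the identity because it is injective. Then $qpq=q$, and injectivity of $q$ gives $pq=\mathrm{id}$.

Now let $\beta^{n_i}(x)\to y\in L$ along a net. We may assume that $\beta^{n_i}|_L\to p\in E$. Write $y=p(l)$ with $l\in L$. Then $\beta^{n_i}(l^{-1}x)\to e$, so $x=l$.

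(b) Let $U_0$ be any compact neighbourhood of $L$. Choose compact symmetric neighbourhoods $U_j$ of $L$ with
$$U_jU_j\cup\beta(U_j)\subset U_{j-1}\qquad(j\ge1).$$
Then $L'=\bigcap_jU_j$ is a compact subgroup with $\beta(L')\subset L'$.

By hypothesis, the forward orbit of $\tau$-almost every $x$ meets every $U_j$. By compactness its closure meets $L'$, so $x\in L'\subset U_0$ by (a). Thus $\tau(U_0)=1$ for every $U_0$, and $\tau(L)=1$ by regularity. ∎

## 3. Proof of Theorem A

Put $T\lambda=\mu\phi(\lambda)$ and $\mu_n=\mu\phi(\mu)\cdots\phi^{n-1}(\mu)$, so that $T^n\lambda=\mu_n\phi^n(\lambda)$. The sets $\mu_nM$ decrease, and every term of every solution lies in
$$I=\bigcap_n\mu_nM .$$
In particular $I$ is nonempty. The main point is to show that $I=\omega_KM$ for a compact subgroup $K$.

**Step 1. There is $\gamma\in M$ with $I=\gamma M=(T\gamma)M$.**

By Lemma 1(a), some sequence $\gamma_n=\mu_nx_n$ is tight. Let $\gamma=\lim\gamma_n$. For $n\ge m$ we have
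$$I\subset\gamma_nM\subset\mu_mM .$$
By Lemma 1(b) both inclusions pass to the limit, giving $I\subset\gamma M\subset\mu_mM$ for all $m$. So $I=\gamma M$. The same argument applies to the tight sequence $T\gamma_n=\mu_{n+1}\phi(x_n)$, whose limit is $T\gamma$.

**Step 2. There is $w\in G$ with $T\gamma=\gamma w$.**

Let $L=\{x:\gamma x=\gamma\}$. By Step 1, we can write $T\gamma=\gamma\sigma$ and $\gamma=(T\gamma)\sigma'$. Then $\gamma=\gamma\sigma\sigma'$, and Lemma 1(c) gives
$$(\operatorname{supp}\sigma)(\operatorname{supp}\sigma')\subset L .$$
Hence $\sigma$ is supported on a single coset $Lw$, and $T\gamma=\gamma w$.

**Step 3. The measure $\gamma$ is a translate of a Haar measure.**

Let $\beta=\phi_w$. Step 2 says that $\gamma=\mu w^{-1}\beta(\gamma)$. The right side is right $\beta(L)$-invariant, so $\beta(L)\subset L$.

Iterating, with $w_n=w\phi(w)\cdots\phi^{n-1}(w)$, gives
$$\gamma=\mu_nw_n^{-1}\beta^n(\gamma)=\gamma_n\rho_n,\qquad\text{where }\rho_n=x_n^{-1}w_n^{-1}\beta^n(\gamma).$$
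By Lemma 1(b), $\rho=\lim\rho_n$ exists and $\gamma=\gamma\rho$. By Lemma 1(c), $\rho(L)=1$. The translations cancel in $\check\rho_n\rho_n$, so
$$\lim\beta^n(\check\gamma\gamma)=\lim\check\rho_n\rho_n=\check\rho\rho ,$$
and this limit is supported on $L$. By (D) and Lemma 2, $\check\gamma\gamma$ is itself supported on $L$, and $\beta(L)=L$.

Thus $\gamma$ is supported on one coset $aL$. Since $\gamma$ is right $L$-invariant,
$$\gamma=a\omega_L=\omega_Ka,\qquad K=aLa^{-1}.$$
So $I=\omega_KM$, which is the set of left $K$-invariant probability measures.

**Step 4. The classification.**

Put $v=aw\phi(a)^{-1}$. The identities $\beta(L)=L$ and $T\gamma=\gamma w$ become
$$v\phi(K)v^{-1}=K,\qquad \mu\,\omega_{\phi(K)}=\omega_Kv .$$
The second gives $\operatorname{supp}\mu\subset Kv$. Therefore every $z\in\operatorname{supp}\mu$ satisfies $Kz=Kv$ and $z\phi(K)z^{-1}=K$. This is (i).

By (i), $z^{-1}\mu$ is supported on $\phi(K)$, so $T\lambda=z\phi(\lambda)$ for every $\lambda\in I$. Also by (i), the map $\lambda\mapsto z\phi(\lambda)$ is a bijection of $I$, with inverse $\lambda\mapsto\phi^{-1}(z^{-1}\lambda)$. All solutions lie in $I$, so they are exactly the two-sided orbits of this bijection. This is (ii).

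The correspondence in (ii) is affine. Projection identifies $I$ affinely with the Radon probability measures on $K\backslash G$, whose extreme points are the point masses. This is (iii). ∎

**Remark.** The convergence that [R1] imports from [RS1] and [Ei] now follows as a corollary. Put $z_n=z\phi(z)\cdots\phi^{n-1}(z)$. By (i), $\mu_nz_n^{-1}$ is supported on $K$. By the argument of Step 1, all its limit points lie in $I$. Hence $\mu_nz_n^{-1}\to\omega_K$.

## 4. The counterexample: proof of Theorem B(1)

Consider three permutations of $\mathbb Z$:

- the shift $s(n)=n+1$;
- the involution $c$ that exchanges $2^j$ and $-2^j$ for all $j\ge0$ and fixes every other integer;
- their product $t=cs$.

Let $\Gamma$ be the countable group generated by the involutions $c_i=s^ics^{-i}$, $i\in\mathbb Z$. Both $s$ and $t$ normalize $\Gamma$.

The permutation $t$ preserves each interval $[-2^j,2^j)$, since $s$ maps it onto $(-2^j,2^j]$ and $c$ maps that interval back.

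The involution $c_i$ exchanges the points $i\pm2^k$. Suppose $2^j>|i|$. Both points lie in $[-3\cdot2^j,3\cdot2^j]$ if $k\le j+1$, and neither does if $k\ge j+2$. So each element of $\Gamma$ preserves this interval for all large $j$.

Let permutations act on the compact group $A=(\mathbb Z/2)^{\mathbb Z}$ by permuting coordinates. We compute in the abstract group $A\rtimes\operatorname{Sym}(\mathbb Z)$. Give $\Gamma$ the discrete topology and put
$$G=A\rtimes\Gamma,\qquad\phi(g)=tgt^{-1}.$$
Then $G$ is locally compact and second countable.

Suppose a permutation $p$ preserves a finite interval $J$. Then conjugation by any element of $Ap$ preserves the open subgroup $\{a\in A:a|_J=0\}$. Consequently $\phi$, and each inner automorphism of $G$, has a base of invariant neighbourhoods of $e$. So **$\phi$ is distal and $G$ is pointwise distal**. However, $\phi_c$ is conjugation by $ct=s$, which acts on $A$ as the shift.

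Let $B=\{a\in A:a_n=0\text{ for all }n<0\}$, so that $sBs^{-1}\subset B$. Take $\mu=\omega_Bc$. For $a\in A$ define
$$\lambda_k^a=\omega_B\,s^kat^{-k}.$$
Here $s^kat^{-k}\in G$, because $s$ and $t$ agree modulo $\Gamma$. These sequences solve (1):
$$\mu\,\phi(\lambda^a_{k-1})=\omega_B\,s\,\omega_B\,s^{k-1}at^{-k}=\omega_B\,\omega_{sBs^{-1}}\,s^kat^{-k}=\lambda_k^a .$$

Every term of every solution is left $B$-invariant, because $\mu$ is. Each $\lambda_k^a$ is the only left $B$-invariant probability measure on its support. So these solutions are extremal. There are uncountably many of them, one for each coset $Ba$ in $A$.

Now suppose that $K$ satisfies (i). Taking $z=c$ gives $B\subset K=sKs^{-1}$. Since $\bigcup_ns^{-n}Bs^n$ is dense in $A$, we get $A\subset K$. Then $\lambda_0^e=\omega_B$ is not left $K$-invariant, so (ii) fails. Also $K\backslash G$ is countable, so it admits no bijection with the extremal solutions, and (iii) fails. ∎

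## 5. Necessity of (D): proof of Theorem B(2)

This section and the next only compare hypotheses, and they do use structure theory. Consider the following property of an automorphism $\beta$:
$$\beta(B)\subset B\ \Longrightarrow\ \beta(B)=B\qquad\text{for every compact subgroup }B. \tag{2}$$

**Lemma 3.** *Assume (2). Let $N$ be a compact subgroup with an open neighbourhood $U$ such that every subgroup contained in $U$ lies in $N$. Then for some $m$, the group $V=\bigcap_{n=0}^m\beta^{-n}(N)$ satisfies $\beta^{-1}(V)\subset V$.*

*Proof.* Applying (2) to $\bigcap_{n\ge0}\beta^{-n}(N)$ gives $\bigcap_{n\ge1}\beta^{-n}(N)\subset N$. By compactness, some finite intersection $\bigcap_{n=1}^{m+1}\beta^{-n}(N)$ lies in $U$, and hence in $N$. This intersection is $\beta^{-1}(V)$, which therefore lies in $V$. ∎

Assume that the conclusion of Theorem A holds whenever (1) has a solution. Fix $w$ and put $\beta=\phi_w$. We first note:

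> $(*)$ If $\lambda=\nu\beta(\lambda)$ with $\lambda,\nu\in M$ and $e\in\operatorname{supp}\nu$, then there is a compact subgroup $K=\beta(K)$ such that $\nu(K)=1$ and $\lambda$ is left $K$-invariant.

Indeed, for $\mu=\nu w$ we have $T(\lambda g)=\lambda w\phi(g)$. Since $g\mapsto w\phi(g)$ is bijective, there is a solution with $\lambda_0=\lambda$. Apply (i) and (ii) with $z=w$.

Taking $\lambda=\nu=\omega_B$ in $(*)$ forces $K=B$, so (2) holds.

Suppose that $\beta$ is not forward distal. By [RS2, Theorem 4.1], any such automorphism of a locally compact group has a point $x\ne e$ with $\beta^n(x)\to e$. By the Gleason–Yamabe theorem [MZ], there are an open subgroup $H_0$ and a compact normal subgroup $N$ of $H_0$ such that $x\notin N$ and $H_0/N$ is a Lie group.

Lie groups have no small subgroups, so Lemma 3 applies to $N$ and gives $m$ and $V$. Put $H=\bigcap_{n=0}^m\beta^{-n}(H_0)$. The locally compact group $H/V$ injects continuously into a finite product of Lie groups, so it is a Lie group. The map $\beta^{-1}$ induces an open homomorphism
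$$(H\cap\beta(H))/V\longrightarrow H/V .$$
Its differential $P$ is an invertible linear map of the Lie algebra of $H/V$.

For large $n$ write $\beta^n(x)V=\exp v_n$ with $v_n\to0$. Eventually $v_{n+1}=P^{-1}v_n$. By the Jordan form, a linear orbit that tends to zero does so exponentially. Hence $\sum\|v_n\|<\infty$.

Put $y=\beta^r(x)$ with $r$ large, and let $Y$ be the closure of the set of products
$$y^{\varepsilon_0}\beta(y)^{\varepsilon_1}\cdots\beta^n(y)^{\varepsilon_n},\qquad n\ge0,\quad\varepsilon_i\in\{0,1\}.$$
For a left invariant Riemannian metric on $H/V$, the image of $Y$ lies within distance $\sum_{n\ge r}\|v_n\|$ of the identity. So for large $r$, the set $Y$ is compact and every subgroup contained in $YY^{-1}$ lies in $V$.

Let $\nu=\frac12(\delta_e+\delta_y)$. The continuous affine map $\lambda\mapsto\nu\beta(\lambda)$ preserves the probability measures on $Y$. By the Markov–Kakutani theorem it has a fixed point there. Now $(*)$ gives $y\in K\subset YY^{-1}$, so $y\in V$. Then $x\in\beta^{-r}(V)\subset V\subset N$, a contradiction. ∎

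## 6. Distal groups: proof of Theorem B(3)

We use three known results.

- **(F1)** Distality of a group of automorphisms passes to the quotient by a compact invariant normal subgroup, and to the quotient by the identity component [RS1, Theorems 3.1 and 3.3].
- **(F2)** The identity component $G^0$ has a largest compact normal subgroup $C$, and $G^0/C$ is a Lie group [MZ].
- **(F3)** A group of automorphisms of a connected Lie group is distal if and only if it is distal on the Lie algebra [A2]. A subgroup of $GL_d(\mathbb R)$, $d\ge1$, is distal if and only if all eigenvalues of its elements have modulus one. In that case some nonzero vector has a bounded orbit [CG, A1].

Fix $w\in G$. Let $\Gamma$ be the countable group generated by the inner automorphisms defined by the elements $\phi^n(w)$, $n\in\mathbb Z$. It is distal and is normalized by $\phi$. We show that the group
$$\Lambda=\Gamma\langle\phi\rangle=\langle\phi\rangle\Gamma,$$
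which contains $\phi_w$, is distal. We use the following observation on invariant subquotients.

> $(**)$ If $\Gamma$ and $\langle\phi\rangle$ are both distal, and one of them has a base of invariant neighbourhoods of $e$, then $\Lambda$ is distal.

Indeed, if a neighbourhood invariant under one factor meets $\Lambda x$, then it meets the orbit of $x$ under the other factor.

Distality is preserved by extensions, so it suffices to treat $G/G^0$, $G^0/C$ and $C$. By (F1), both factors are distal on each of them.

*The group $G/G^0$.* By Lemma 2(a), both $\phi$ and $\phi^{-1}$ satisfy (2) on this group. Apply Lemma 3 with $U=N$ an arbitrarily small compact open subgroup. This gives a base of $\phi$-invariant open subgroups (compare [JR]), so $(**)$ applies.

*The group $G^0/C$.* By (F3) we may work on its Lie algebra, and we may assume this is nonzero. The vectors with bounded $\Gamma$-orbit form a nonzero $\Lambda$-invariant subspace. It carries a $\Gamma$-invariant norm, so $(**)$ applies to it. By the eigenvalue criterion, both factors are distal on the quotient space. Induction on the dimension finishes this case.

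*The group $C$.* Let $N$ be the closed subgroup generated by all $x\in C$ with $e\in\overline{\Lambda x}$. It is $\Lambda$-invariant. Suppose that $N\ne\{e\}$, and choose a nontrivial irreducible unitary representation $\pi_0$ of $N$. The quotient
$$N\Big/\bigcap_{g\in\Gamma}\ker(\pi_0\circ g)$$
is nontrivial, compact and metrizable. By (F1), $\Gamma$ is distal on it. So $\Gamma$ has no dense orbit there and is not ergodic for Haar measure.

Hence there is a nonconstant $\Gamma$-invariant function in $L^2(N)$. The group $\Gamma$ permutes its Peter–Weyl components and preserves their norms. So some nontrivial class of irreducible representations has a finite $\Gamma$-orbit.

Let $N'$ be the common kernel of all classes with finite $\Gamma$-orbit. It is a proper, closed, normal, $\Lambda$-invariant subgroup of $N$. Consider the sets
$$\{x:\|\pi(x)-1\|<\varepsilon\text{ for all }\pi\in\mathcal F\},$$
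where $\mathcal F$ is a finite union of finite orbits. They give a base of $\Gamma$-invariant neighbourhoods of the identity in $N/N'$. By (F1) and $(**)$, $\Lambda$ is distal on $N/N'$. Thus all the generators of $N$ lie in $N'$, a contradiction. ∎
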